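\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{setting}[thm]{Setting}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\hX}{\hat X}
\newcommand{\hxi}{\hat\xi}

\title{Families of non-standard lines on contact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

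\begin{document}
\maketitle

\begin{abstract}
Buczy\'nski, Kapustka and Kapustka described the hypersurface that a divisor of non-standard lines would sweep out on a contact Fano manifold.
By the recent classification of these manifolds, they carry no such divisor.
We study the same problem on an arbitrary algebraic contact manifold of dimension $2n+1$, without compactness or positivity.
We assume only that the lines of the family through a general point of its locus are parametrised by a complete space.
We prove that the largest dimension of such a family of non-standard lines is exactly $3n-3$ for $n\ge 3$, and exactly $3n-2$ for $n\le 2$.
Thus divisors of this kind never exist in dimension at least seven, while they do exist in dimensions three and five.
\end{abstract}

{\footnotesize\noindent\textbf{keywords:} complex contact manifold, contact lines, non-free rational curves, double point locus.}

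\tableofcontents

\section{Introduction}

A contact structure on a complex manifold $X$ of dimension $2n+1\ge 3$ is a surjection $\theta\colon TX\to L$ onto a line bundle, such that $d\theta$ is non-degenerate on $\ker\theta$.
It forces $-K_X=(n+1)L$.
A \emph{line} on $X$ is a complete rational curve of degree $1$ with respect to $L$.
The line is \emph{standard} if the pullback of $TX$ to its normalisation is
\[
  \cO(2)\oplus\cO(1)^{\oplus(n-1)}\oplus\cO^{\oplus(n+1)}.
\]
A component of the space of lines that contains a standard line has dimension $3n-1$.
This article asks whether the non-standard lines can form a divisor in it.

The question comes from the work of Kebekus \cite{Keb05}.
On a contact Fano manifold, such a divisor is the only obstruction to the irreducibility of the space of lines of a given component through a general point.
Buczy\'nski, Kapustka and Kapustka \cite[Thm~1.1]{BKK} proved that, if $X$ is Fano, the lines of such a divisor sweep out a non-normal hypersurface, which is normalised by a $\PP^n$-bundle.
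They left open whether this configuration can occur.
Contact Fano manifolds have since been shown to be homogeneous \cite{OAI}, see also \cite{HLW,Fu}, so it does not occur on them.
This gives no information about other contact manifolds, where non-standard lines do exist.

We remove the Fano assumption and determine the optimal bound in each dimension.
An \emph{algebraic manifold} is a connected, smooth, separated algebraic space of finite type over $\CC$.
This includes all smooth quasi-projective varieties and all compact Moishezon manifolds.
Contact structures on algebraic manifolds are assumed to be algebraic.
A \emph{family of lines} consists of a $\PP^1$-bundle $\cU\to\cB$ over an irreducible algebraic base, and a morphism $\phi\colon\cU\to X$ of $L$-degree $1$ on the fibres, such that a general member occurs only finitely many times.
Its \emph{locus} $B$ is the closure of $\phi(\cU)$.
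The family is \emph{locally complete} if $\phi^{-1}(x)$ is complete for a general point $x\in B$.
If $X$ is Fano, every closed irreducible subset of the space of lines gives a locally complete family.

\begin{thm}\label{thm_main}
Let $X$ be an algebraic contact manifold of dimension $2n+1$, and let $\cB$ be a locally complete family of non-standard lines on $X$.
\begin{enumerate}
\item\label{item_high} If $n\ge 3$, then $\dim\cB\le 3n-3$.
\item\label{item_low} If $n\le 2$, then $\dim\cB\le 3n-2$.
\item\label{item_sharp} For every $n\ge 1$ there are $X$ and $\cB$ attaining the bound.
For $n\le 2$ they can be chosen so that $\cB$ is a divisor in a component of the space of lines whose general member is standard.
\end{enumerate}
\end{thm}

The examples in dimensions three and five contain a non-normal hypersurface swept out by projective spaces $\PP^n$, as in \cite[Thm~1.1]{BKK}.
Local completeness cannot be dropped, see Remark~\ref{rem_completeness}.
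We do not know whether \ref{item_high} holds for non-algebraic complex manifolds, as one step of our proof uses reduction modulo a prime.
Our examples for $n\le 2$ are algebraic spaces, and we do not claim that they are quasi-projective.

As a consequence, the irreducibility statement of Kebekus holds for non-compact manifolds too.

\begin{cor}\label{cor_irreducible}
Let $X$ be an algebraic contact manifold of dimension at least $7$.
Let $\cH$ be the normalisation of an irreducible component of the space of lines, with universal family $\phi\colon\cU\to X$.
Suppose that $\phi$ is proper and surjective over a non-empty simply connected Zariski open subset $X^0\subset X$.
Then a general fibre of $\phi$ is irreducible.
\end{cor}

Both statements are proved in \S\ref{sect_end}, without using the classification of contact Fano manifolds.

The paper is organised as follows.
Section~\ref{sect_context} discusses earlier work and outlines the argument.
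Section~\ref{sect_lines} collects the facts about lines that we need.
Section~\ref{sect_examples} constructs the extremal families.
Section~\ref{sect_divisors} excludes divisors of non-standard lines for $n\ge 3$.

\section{Context and history}\label{sect_context}

\subsection{Earlier results on contact lines}

The splitting types of contact lines were studied in \cite{KPSW}.
Kebekus \cite{Keb01} proved that on a contact Fano manifold the lines through a general point are smooth and standard, and that the lines through any point sweep out a Legendrian subvariety.
The irreducibility statement appears in \cite{Keb05}, and a gap in its proof is explained in \cite[\S2.2]{BKK}.
For Fano manifolds it is now a consequence of homogeneity, and it is also proved in the course of \cite{HLW}.
The proofs of homogeneity use a compact family of conics joining two general points, which is not available in our setting.

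Non-compact contact manifolds covered by lines are plentiful.
Hwang and Manivel \cite{HM} attach a quasi-projective one to a sufficiently general cubic form.
Hwang \cite{Hw} shows that every Legendrian germ in a projective space occurs as the set of tangent directions of lines through a point of some contact manifold.
For quasi-projective contact manifolds, and for compact ones of Fujiki class $\mathcal C$, it is shown in \cite[Prop.~1.3]{BKK} that non-standard lines do not cover $X$.
We know of no earlier result excluding divisors of non-standard lines in this generality.

We will use the following form of a theorem of Kebekus \cite[Thm~3.6]{Keb02}.

\begin{thm}[{\cite[Thm~2.8]{BKK}}]\label{thm_many_lines}
Let $\Gamma$ be a projective variety of dimension $k$ with an ample line bundle $L$.
If two general points of $\Gamma$ lie on a rational curve of degree $1$, then the normalisation of $(\Gamma,L)$ is $(\PP^k,\cO(1))$.
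\end{thm}

\subsection{Sketch of the proof}

Suppose that $\dim\cB=3n-2$ and $n\ge 3$.
We first obtain a dominant map $\xi\colon\PP^n\times Y\to B$, where $\dim Y=n$.
This step follows the plan of \cite[\S7]{BKK}, from lines to planes and from planes to $\PP^n$, but we need a proof that does not assume $X$ projective.
We add a normal form for $\xi^*\theta$, which shows that $\xi$ ramifies along a divisor.

The next step concerns the double points of $\xi$.
On the double point locus, the diagonal is locally cut out by a section of $L$.
The positivity of $L$ on $\PP^n$ then forces all double points connected to the diagonal to lie in the fibres over $Y$.
Gluing only these double points, we obtain an immersed hypersurface $B'\to X$ and a continuous map $B'\to Y$.
Because of the ramification, the normal bundle of $B'$ has degree at least $2$ on the lines in the fibres.

The map $B'\to Y$ need not be a morphism.
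In positive characteristic it becomes one after composing with a power of Frobenius, and a further power extends to the formal neighbourhood of $B'$.
The extension of maps from ample divisors goes back to Sommese \cite{Som}; for the use of Frobenius in this problem see Litt \cite[\S4]{Litt}.
It follows that a standard line close to $\cB$ meets $B'$ at least twice, and always within a single fibre.
This is incompatible with the fibres being Legendrian.

\section{Lines on contact manifolds}\label{sect_lines}

From now on $X$ is an algebraic contact manifold of dimension $2n+1$.
We use the basic deformation theory of rational curves \cite[\S\S II.1, II.3]{Kol96}, which applies to algebraic spaces without change.
In particular, a general member of a family dominating $X$ is free.
A general deformation of a free curve avoids any given subset of codimension $2$, and meets any given hypersurface transversally.

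\subsection{Splitting types}

Let $\hX$ be the total space of $L^*$ with the zero section removed.
For $Z\subset X$ we write $\hat Z$ for its preimage in $\hX$.
Sections of $L^k$ are functions on $\hX$ of weight $k$ for the action of $\CC^*$.
The contact structure becomes a $1$-form $\lambda$ of weight $1$, and $\omega=d\lambda$ is symplectic.
Conversely, a symplectic form of weight $1$ on a principal $\CC^*$-bundle defines a contact structure on the base, with $\lambda$ the contraction of $\omega$ by the Euler field.
The bundle $E=T\hX/\CC^*$ is an extension of $TX$ by $\cO_X$, and $\omega$ gives $E\simeq E^*\otimes L$.

A \emph{parametrised line} is an equivariant morphism $f\colon\CC^2\setminus 0\to\hX$.
We write $E_f$ for the pullback of $E$ to $\PP^1$.
The space $\cM$ of parametrised lines is a $\CC^*$-bundle over an open subset of $\operatorname{Hom}(\PP^1,X)$.
We have $T_f\cM=H^0(E_f)$, and each component of $\cM$ has dimension at least $\chi(E_f)=3n+3$.

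\begin{lemma}\label{lem_basic}
Let $f$ be a parametrised line.
\begin{enumerate}
\item\label{item_free} The line is standard if and only if it is free, if and only if $E_f$ is nef. In this case $E_f\simeq\cO(1)^{\oplus(n+1)}\oplus\cO^{\oplus(n+1)}$.
\item\label{item_cone} A family of lines through a fixed point sweeps out a set of dimension at most $n$.
\item\label{item_cartan} If $f$ is free and $s\in H^0(E_f)$ satisfies $\lambda(s)=0$, then $\omega(s(u),\operatorname{im}df_u)=0$ for all $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
By self-duality, $E_f=\bigoplus_{i=0}^n\bigl(\cO(a_i)\oplus\cO(1-a_i)\bigr)$ with all $a_i\ge 1$.
The line is free exactly when $E_f$ is nef, that is, when all $a_i=1$.
Then $df\colon\cO(1)^{\oplus2}\to E_f$ is the inclusion of a direct summand, and dividing by the Euler field gives the standard splitting.
This proves \ref{item_free}.

Fix a basis $u,v$ of $\CC^2$.
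On a family of parametrised lines with $f(u)$ fixed, the differential of $f\mapsto f(v)$ takes values in $\bigoplus\cO(a_i)$.
Hence the image has dimension at most $n+1$ in $\hX$, which gives \ref{item_cone}.

Every parametrised line satisfies $f^*\lambda=0$, since $H^0(\Omega_{\PP^1}(1))=0$.
Differentiating in the direction $s$ gives $d(\lambda(s))+\omega(s,df)=0$, and \ref{item_cartan} follows.
\end{proof}

\subsection{Complete families through a point}

The next lemma is a version of bend and break. It supplies the ampleness that we do not assume on $X$.

\begin{lemma}\label{lem_cone}
Let $K$ be complete and irreducible, and let $\cU_K\to K$ be a $\PP^1$-bundle.
Let $\phi\colon\cU_K\to X$ have $L$-degree $1$ on the fibres and contract a section $\sigma$ to a point $x$.
Then $L$ is ample on $\phi(\cU_K)$.
Moreover, if $\phi$ contracts an irreducible curve not contained in $\sigma$, then all fibres meeting this curve are mapped onto the same line.
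\end{lemma}

\begin{proof}
We may assume that $K$ is normal.
Write $\cU_K$ as the bundle of lines in a rank $2$ vector bundle $V$, with $\cO(1)=\phi^*L$.
Then $\phi$ lifts to $\hat\phi\colon V\setminus 0\to\hX$.
Fix $\hat x$ over $x$. The section $\sigma$ lifts to a nowhere vanishing section $u$ of $V$ with $\hat\phi(u)=\hat x$.
For $v\in V$, expand the germ $s\mapsto\hat\phi(u+sv)$ in local coordinates at $\hat x$.
The coefficients of $s^j$ are regular functions of degree $j$ on $V$, that is, sections of $\phi^*L^j$.
The germ is non-constant for $v\ne 0$, so $\phi^*L$ is semiample.

Let $C\not\subset\sigma$ be a curve of degree zero.
Then $\phi^*L$ is torsion on $C$, so a finite cover of $C$ lifts to $V\setminus 0$.
All the coefficients are constant on this complete curve.
At its general point $u,v$ is a basis, and the germ determines the parametrised line.
Hence both the line and the point $\hat\phi(v)$ are constant.
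This proves the second claim.
It also shows that $\phi$ contracts exactly the curves of degree zero.
So $L$ is ample on the Stein factorisation of $\phi$, and hence on $\phi(\cU_K)$.
\end{proof}

\subsection{Families of Legendrian linear spaces}

\begin{setting}[normal form]\label{sett_normal}
Let $Y$ be a smooth affine variety with \'etale coordinates $q_1,\dots,q_n$.
Put $R=\PP^n\times Y$ and $\hat R=(\CC^{n+1}\setminus 0)\times Y$, with coordinates $p_1,\dots,p_n,t$ on $\CC^{n+1}$.
Let $\pi\colon R\to Y$ be the projection.
Suppose that $\hxi\colon\hat R\to\hX$ is an equivariant morphism with
\begin{equation}\label{equ_normal}
  \hxi^*\lambda=\sum_{i=1}^n p_i\,dq_i ,
\end{equation}
and let $\xi\colon R\to X$ be the induced map.
Its \emph{ramification locus} is the set where $\xi$ is not an immersion.
\end{setting}

\begin{lemma}\label{lem_normal}
In Setting~\ref{sett_normal} the following hold.
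\begin{enumerate}
\item\label{item_immersion} The map $(\hxi,t)\colon\hat R\to\hX\times\CC$ is an immersion, and $\xi$ is quasi-finite.
\item\label{item_ramification} Let $C$ be a line in a fibre of $\pi$, not contained in the ramification locus. Then $\xi(C)$ is standard if and only if $C$ is disjoint from the ramification locus.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel of $\hxi^*\omega=\sum dp_i\wedge dq_i$ is spanned by $\partial_t$, and it contains $\ker d\hxi$.
So $(\hxi,t)$ is an immersion, and any curve contracted by $\xi$ lies in a fibre of $\pi$.
There is no such curve, as $\xi^*L=\cO(1)$.

Along $C$, the vectors $\partial_{p_i}\hxi$ and $\partial_{q_i}\hxi$ span a symplectic subbundle $\cO(1)^{\oplus n}\oplus\cO^{\oplus n}$ of $\xi^*E$.
Its orthogonal complement $N$ has rank $2$ and degree $1$.
The vector $\partial_t\hxi$ defines a map $\cO(1)\to N$, which vanishes exactly on the ramification locus.
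If it has no zero, then $N=\cO(1)\oplus\cO$.
Otherwise $N$ has a line subbundle of degree at least $2$, so it is not nef.
\end{proof}

\section{Large families of non-standard lines}\label{sect_examples}

\subsection{Families of dimension $3n-3$}\label{sect_easy_example}

Let $n\ge 3$, and let $\hX=(\CC^n\setminus 0)\times\CC^n\times\CC^2$ have coordinates $(p,q,x,y)$ of weights $(1,0,2,-1)$.
The form $\sum dp_i\wedge dq_i+dx\wedge dy$ makes $X=\hX/\CC^*$ a quasi-projective contact manifold.
The bundle $E$ has $L^{-1}$ as a direct summand, so every line on $X$ is non-standard.

Given a line $C\subset\PP^{n-1}$, a point $q\in\CC^n$ and a number $c\in\CC$, consider the line
\[
  \{[p,\,q,\,c\,p_1^2,\,0]\mid [p]\in C\}\subset X .
\]
These lines form a family of dimension $2(n-2)+n+1=3n-3$, with locus $\{y=0\}$.
A point of the locus with $p_1\ne 0$ determines $q$ and $c$, and the fibre of $\phi$ over it is $\PP^{n-2}$.
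Thus the family is locally complete.

\begin{rem}\label{rem_completeness}
Replacing $c\,p_1^2$ by an arbitrary quadratic form on $C$ gives a family of non-standard lines of dimension $3n-1$.
So Theorem~\ref{thm_main} fails without local completeness.
\end{rem}

\subsection{Divisors in dimensions three and five}\label{sect_hard_example}

Let $n\in\{1,2\}$.
Choose forms $a$ and $b$ in $p=(p_1,\dots,p_n)$, of degrees $8$ and $7$, with no common zero in $\CC^n\setminus 0$.
We glue $\hX$ from three charts.

The first two are $\hX_0=\{b\ne 0\}$ and $\hX_1=\{a\ne 0\}$, open subsets of $\CC^{2n+2}$.
The chart $\hX_j$ has coordinates $(p,q^{(j)},x,y_j)$ of weights $(1,0,10,-9)$.
Put
\[
  \alpha_j=y_j\,dx-\sum_i q^{(j)}_i\,dp_i,\qquad
  S=\frac{x^3}{3ab^3}-\frac{x^4}{4a^4b}.
\]
All of these have weight $1$.
Glue the two charts by
\[
  y_0-y_1=\partial_xS,\qquad q^{(0)}_i-q^{(1)}_i=-\partial_{p_i}S,
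\]
so that $\alpha_0-\alpha_1=dS$.
The result $\hX'$ is an affine bundle over $(\CC^n\setminus 0)\times\CC$, with the symplectic form $\omega=d\alpha_j$.

For the third chart take coordinates $(p,q,t,r)$ on $\CC^{2n+2}$, of weights $(1,0,1,-4)$, and put
\[
  w=t^3+br,\qquad \alpha_2=-(4t^4r+2btr^2)\,dt-\sum_i q_i\,dp_i,\qquad \hX_2=\{tw\ne 0\}.
\]
For fixed $p$ we have $d\alpha_2=4tw\,dt\wedge dr$, so $d\alpha_2$ is symplectic on $\hX_2$.
Define
\begin{equation}\label{equ_gluing}
  x=at^2+bw,\qquad y_0=\frac{2t^2x-at^4}{b^3},\qquad y_1=y_0-\partial_xS=\frac{x^3-a^3w^2}{a^4b}.
\end{equation}
The last numerator is divisible by $b$, so $y_1$ is regular where $a\ne 0$.
For fixed $p$ we get $dy_j\wedge dx=4tw\,dt\wedge dr$.
Hence, for fixed $p$, the form $y_j\,dx-\alpha_2$ is the differential of a unique polynomial $G_j$ in $t,r$ without constant term.
As a function of $(p,t,r)$, the polynomial $G_j$ has weight $1$, and $G_0-G_1=S$.
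Put
\[
  q^{(j)}_i=q_i+y_j\,\partial_{p_i}x-\partial_{p_i}G_j .
\]
These formulas respect the gluing of $\hX_0$ and $\hX_1$.
They define an equivariant morphism $\Phi\colon\{p\ne 0\}\to\hX'$ with
\begin{equation}\label{equ_primitive}
  \Phi^*\alpha_j=\alpha_2+dG_j .
\end{equation}
In particular $\Phi$ is symplectic, hence \'etale, on $\hX_2\cap\{p\ne 0\}$.

Let $\hX$ be the quotient of $\hX'\sqcup\hX_2$ by the \'etale equivalence relation that identifies the points of $\hX_2\cap\{p\ne 0\}$ with their images under $\Phi$.
Both pieces are principal $\CC^*$-bundles, and gluing their bases gives a connected smooth algebraic space $X$ with a contact structure.

\begin{lemma}
The space $X$ is separated.
\end{lemma}

\begin{proof}
We show that the equivalence relation is closed.
As $\Phi$ preserves $p$, we need only exclude a sequence of pairs of distinct points of $\hX_2$, with equal images under $\Phi$, which converges in $\hX_2\times\hX_2$ while $p\to 0$.
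We mark the values of $t,r,w$ at the two points by the indices $1,2$.
Note that $(t_1,r_1)\ne(t_2,r_2)$, that $a,b\to 0$, and that $t_1,t_2$ have non-zero limits.

If $b=0$, then $x=at^2$ and $y_1=t^3(3t^4-2ar)/a^2$.
This forces $t_2=-t_1$ and $3t_1^4=a(r_1+r_2)$, which fails near the limit.
So $b\ne 0$, and comparing $x$ and $y_0$ gives
\[
  a(t_1^2-t_2^2)=b(w_2-w_1),\qquad (t_1^2-t_2^2)(w_1+w_2)=0 .
\]
If $t_1^2=t_2^2$, then $w_1=w_2$, so $t_2=-t_1$ and $2t_1^3=b(r_2-r_1)$. This also fails near the limit.
Therefore $w_2=-w_1$, and
\[
  t_1^3+t_2^3=-b(r_1+r_2),\qquad a(t_1^2-t_2^2)=-2bw_1 .
\]
Dividing, we get $t_1^2-t_1t_2+t_2^2=a(t_1-t_2)(r_1+r_2)/(2w_1)\to 0$.
So in the limit $t_2^3=-t_1^3$ and $t_1^2\ne t_2^2$, while $a/b$ tends to $k=-\frac23(t_1+t_2)$.

Contract \eqref{equ_primitive}, for $j=0$, with the Euler field.
The left side has the same value at the two points, the term $\alpha_2$ gives a bounded function, and $dG_0$ gives $G_0$.
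Hence the difference of the two values of $G_0$ is bounded.
On the other hand, by \eqref{equ_gluing},
\[
  bG_0\longrightarrow\int_0^t(ks^4+2s^5)(2ks+3s^2)\,ds=t^6\Bigl(\frac{k^2}{3}+kt+\frac{3t^2}{4}\Bigr).
\]
The two limits differ by $t_1^6(t_1^2-t_2^2)/12\ne 0$. This contradicts $b\to 0$.
\end{proof}

\begin{prop}\label{prop_example}
The manifold $X$ carries a locally complete family of non-standard lines of dimension $3n-2$.
It is a divisor in a component of the space of lines whose general member is standard.
\end{prop}

\begin{proof}
Take $Y=\CC^n$, and let $\hxi(p,t,q)$ be the image in $\hX$ of the point $(p,q,t,0)$.
Here we use $\Phi$ if $p\ne 0$, and the chart $\hX_2$ if $t\ne 0$.
Then $\hxi^*\omega=\sum dp_i\wedge dq_i$, so \eqref{equ_normal} holds.
For $r=0$ the functions $x$, $y_j$ and $G_j$ are divisible by $t^2$.
Thus the ramification locus of $\xi$ is the hyperplane $\{t=0\}$.

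Let $\cB$ be the family of all lines in the fibres of $\pi$. It has dimension $3n-2$.
By Lemma~\ref{lem_normal}\ref{item_ramification} and semicontinuity, all its members are non-standard.
Since $\xi$ is quasi-finite, each member occurs finitely many times, and each fibre of $\phi$ is a finite union of copies of $\PP^{n-1}$.

Let $\cM_0\subset\cM$ be a component containing the parametrisations of these lines.
The map $\xi$ is generically injective by \eqref{equ_gluing}, so $R$ is an open subset of the normalisation of $B$.
If all the lines of $\cM_0$ were contained in $B$, a general one would lift to $R$, and so would belong to $\cB$.
This would give $\dim\cM_0=3n+2$, which is too small.
Thus $\cM_0$ dominates $X$, and its general member is standard.
\end{proof}

\begin{rem}
For $r=0$ and fixed $p$, the plane curve \eqref{equ_gluing} has a cusp of type $(t^2,t^7)$.
It degenerates to a cusp of type $(t^3,t^5)$ when $a=0$.
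For $n\ge 3$ the construction breaks down, because $a$ and $b$ have common zeros.
\end{rem}

\section{Divisors of non-standard lines}\label{sect_divisors}

\begin{setting}\label{sett_divisor}
Let $\cB$ be a locally complete family of non-standard lines on $X$ with $\dim\cB\ge 3n-2$, and let $B$ be its locus.
\end{setting}

\begin{lemma}\label{lem_dimension}
In Setting~\ref{sett_divisor} we have $\dim\cB=3n-2$ and $\dim B=2n$.
For a general $x\in B$, each component $K$ of $\phi^{-1}(x)$ has dimension $n-1$.
The lines of $K$ sweep out a complete subvariety of dimension $n$, on which $L$ is ample.
\end{lemma}

\begin{proof}
The lines are not free, so $\dim B\le 2n$.
Hence $\dim K=\dim\cB+1-\dim B\ge n-1$.
A general line of $K$ occurs finitely many times, so by Lemma~\ref{lem_cone} the locus of $K$ has dimension $\dim K+1$, and $L$ is ample on it.
By Lemma~\ref{lem_basic}\ref{item_cone} we have $\dim K+1\le n$.
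All the inequalities are therefore equalities.
\end{proof}

\subsection{From lines to linear spaces}

On the smooth locus of the hypersurface $\hat B$, the kernel of $\omega|_{\hat B}$ is a $\CC^*$-invariant foliation $\cG$ of rank $1$.
It is not the Euler direction, since otherwise $\lambda$, and hence $\omega$, would vanish on $\hat B$.
Thus it induces a foliation by curves on an open subset of $B$.

\begin{lemma}\label{lem_vertex}
In Setting~\ref{sett_divisor}, suppose that $n\ge 2$.
There is a rational map $\upsilon\colon B\dashrightarrow X$, constant on a general line of $\cB$, such that a general $x\in B$ is joined to $\upsilon(x)$ by a line.
\end{lemma}

\begin{proof}
Let $\hat\cB\subset\cM$ be the set of parametrisations of the lines of $\cB$. It has dimension $3n+2$.
Fix a basis $u,v$ of $\CC^2$, take a general $f\in\hat\cB$, and let $V=T_f\hat\cB\subset H^0(E_f)$.
By Lemma~\ref{lem_dimension}, the map $f\mapsto(f(u),f(v))$ is generically finite on $\hat\cB$.
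So no non-zero element of $V$ vanishes at both $u$ and $v$.
Since $3n-2>2n-1$, the line $f$ is not tangent to $\cG$.

Let $W\subset E_f$ be the corank $1$ subbundle that agrees generically with $T\hat B$.
Its orthogonal $G\subset W$ agrees generically with $\cG$.
The bundle $W/G$ is generically generated by $V$, and it has a symplectic form with values in $\cO(1)$.
Therefore
\begin{equation}\label{equ_reduction}
  W/G\simeq\cO(1)^{\oplus n}\oplus\cO^{\oplus n}.
\end{equation}
As $h^0(W/G)=3n$, the space $V_G=V\cap H^0(G)$ has dimension at least $2$.
It injects into $G_u\oplus G_v$, so $V_G\simeq G_u\oplus G_v$.

Let $\kappa$ be the projection of a Euclidean neighbourhood of $f(u)$ in $\hat B$ onto the space of leaves of $\cG$.
Then $V_G$ is the common kernel of the differentials of the maps $f'\mapsto\kappa(f'(u'))$, for $u'$ near $u$.
So the spaces $V_G$ form an integrable distribution on $\hat\cB$, and $\kappa\circ f'=\kappa\circ f$ for all $f'$ in the local leaf $\cF$ through $f$.
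Near $u$, the lines of $\cF$ therefore lie on a surface germ $\Gamma_0\subset B$, the union of the leaves meeting $f$.
An open part of $\Gamma_0$ is already swept out by the curve $\cF_u=\{f'\in\cF\mid f'(u)=f(u)\}$.

The curve $\cF_u$ lies in a fibre of the rational map $f'\mapsto(f'(u),\,df'_u\bmod\cG)$.
A vector $s\in V$ tangent to this fibre vanishes at $u$, and its image in $W/G$ vanishes there twice.
By \eqref{equ_reduction} we get $s\in V_G$.
So the fibre has dimension $1$ at $f$, and $\cF_u$ is open in an algebraic curve.
Hence the Zariski closure $\Gamma$ of $\Gamma_0$ is a surface.
It lies in the locus of the lines of $\cB$ through a general point, so it is complete and $L|_\Gamma$ is ample.
Since $V_G\simeq G_u\oplus G_v$, two general points of $\Gamma$ are joined by a line.
By Theorem~\ref{thm_many_lines}, the normalisation of $\Gamma$ is a map $\mu\colon\PP^2\to\Gamma$, which lifts to an equivariant map $\hat\mu\colon\CC^3\setminus 0\to\hat B$.

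Along a general line of $\cF$, the differential of $\hat\mu$ induces a map $\cO(1)^{\oplus3}\to W/G$ of rank $2$.
By \eqref{equ_reduction} it is given by a constant matrix.
So the direction of $\hat\mu^*\cG$, viewed as a rational map $\PP^2\dashrightarrow\PP(\CC^3)$, is constant along an open set of lines.
It is therefore constant, say equal to $[e]$.

Thus the leaf of $\cG$ through a general point $\hat\mu(z)$ of $\hat B$ is open in the algebraic curve $\{\hat\mu(z+se)\mid s\in\CC\}$.
This curve has a single place at infinity, where its projection to $X$ tends to $\mu([e])$.
The general leaves, being algebraic, form an algebraic family, so this limit defines a rational map $\upsilon$ on $B$.
It is constant on $\Gamma$, and the projection of the leaf is an open subset of a line through $\mu([e])$.
\end{proof}

\begin{prop}\label{prop_structure}
In Setting~\ref{sett_divisor}, suppose that $n\ge 2$.
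There is a dominant map $\xi\colon R\to B$ as in Setting~\ref{sett_normal}, which maps each fibre of $\pi$ birationally onto its image.
The general lines in the fibres of $\pi$ are mapped to the general lines of $\cB$.
The ramification locus of $\xi$ contains a prime divisor $\Delta$ dominating $Y$.
\end{prop}

\begin{proof}
Let $x\in B$ be general, and let $P$ be the closure of the component through $x$ of the fibre of $\upsilon$.
It is covered by lines through $\upsilon(x)$, so $\dim P\le n$.
It also contains the $n$-dimensional locus of each component of $\phi^{-1}(x)$, so it equals this locus.
The same holds with $x$ replaced by a general point of $P$.
By Lemma~\ref{lem_dimension} and Theorem~\ref{thm_many_lines}, the normalisation of $(P,L)$ is $(\PP^n,\cO(1))$.

Take a suitable generically finite cover $Y$ of the image of $\upsilon$, and shrink it.
The normalisations then form a trivial family $\xi\colon\PP^n\times Y\to B$, with an equivariant lift $\hxi$, and $Y$ is smooth and affine with \'etale coordinates $q_i$.
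The lines in the fibres form an irreducible family of dimension $3n-2$, which contains the general lines of $\cB$.

Since $H^0(\Omega_{\PP^n}(1))=0$, we have $\hxi^*\lambda=\sum p_i\,dq_i$, where the $p_i$ are linear forms on $\CC^{n+1}$ depending on the point of $Y$.
The form $\omega|_{\hat B}$ has rank $2n$, so the $p_i$ are generically independent.
After shrinking $Y$ we complete them to a basis, which gives \eqref{equ_normal}.
By Lemma~\ref{lem_normal}\ref{item_ramification}, the ramification locus meets a general line of a general fibre. This proves the last claim.
\end{proof}

\subsection{The double points}

Until the end of the proof of Theorem~\ref{thm_main}\ref{item_high} we assume $n\ge 3$, and we take $\xi$ as in Proposition~\ref{prop_structure}.

\begin{lemma}\label{lem_constant}
Let $N$ be an irreducible variety of dimension at least $2$, and let $\tau$ be a non-zero section of a line bundle $A$ on $N$.
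Suppose that $\{\tau=0\}$ has a complete connected component $Z$ on which $A$ is ample.
Then every regular function on $N$ is constant.
\end{lemma}

\begin{proof}
We may assume that $N$ is normal.
A regular function $F$ is constant on $Z$, say zero. Suppose that $F\ne 0$.
Let $j/k>0$ be the minimum of $\operatorname{ord}_{Z_i}F/\operatorname{ord}_{Z_i}\tau$ over the irreducible components $Z_i$ of $Z$.
Then $F^k/\tau^j$ is a section of $A^{-j}$, regular near $Z$ and non-zero on some $Z_i$.
This is impossible, because $\dim Z_i\ge 1$ and $A$ is ample on $Z_i$.
\end{proof}

Let $D=R\times_XR$, with the reduced structure.
It is the quotient of $\hat R\times_{\hX}\hat R$ by $\CC^*$.
Marking the coordinates of the second factor by primes, we get sections $p_i-p_i'$ and
\[
  \tau=t-t'
\]
of the pullback of $L$ to $D$.
By Lemma~\ref{lem_normal}\ref{item_immersion}, the map $(\hxi,t)$ is locally injective.
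So \emph{near the diagonal, $\tau$ vanishes only on the diagonal}.

The set $D$ is locally defined by $2n+1$ equations in a manifold of dimension $4n$, so its components have dimension at least $2n-1$.
We also need Grothendieck's connectedness theorem \cite[XIII, Thm~2.1]{SGA2}.
In this situation it says that if we divide the components of $D$ into two groups, and the two unions meet, then their intersection has dimension at least $4n-(2n+1)-1=2n-2$.

\begin{prop}\label{prop_double}
Let $D^0$ be the union of the components of $D$ that meet the diagonal.
After shrinking $Y$, the following hold.
\begin{enumerate}
\item\label{item_fibrewise} Every $(z,z')\in D^0$ satisfies $\pi(z)=\pi(z')$ and $p=p'$.
The set $D^0$ is finite over $R$, and its components other than the diagonal have dimension $2n-1$.
\item\label{item_open} $D^0$ is open and closed in $D$.
\item\label{item_relation} $D^0$ is an equivalence relation on the points of $R$.
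\end{enumerate}
\end{prop}

\begin{proof}
We view $D$ over $Y$ through the first factor.
Shrink $Y$ so that every component meeting the diagonal meets it over a dense subset of $Y$.
Let $D'$ be such a component, other than the diagonal.
A general fibre of $D'\to Y$ has a component $N$ that meets the diagonal and is not contained in it.
We have $\dim N\ge n-1\ge 2$.
The intersection of $N$ with the diagonal is a closed subset of $\PP^n$, and it is a union of connected components of $\{\tau=0\}\cap N$.
Since $Y$ is affine, Lemma~\ref{lem_constant} shows that $\pi(z')$ is constant on $N$, hence equal to $\pi(z)$.
A proper closed subset of $D'$ contains no component of a general fibre, so $\pi(z)=\pi(z')$ on all of $D'$.

The two pullbacks of $\lambda$ to the cone over $D'$ agree, so $\sum(p_i-p_i')\,dq_i=0$ there.
As $D'$ dominates $Y$, we get $p=p'$.
Now $D^0$ is closed in $\PP^n\times\PP^n\times Y$ and quasi-finite over $R$, hence finite over $R$.
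Since $\xi$ is birational on the fibres of $\pi$, we have $\dim D'<2n$.
This proves \ref{item_fibrewise}.
In particular, on all of $D^0$ the zero set of $\tau$ is the diagonal.

Suppose that $D^0$ meets the union $D^1$ of the other components.
The intersection is proper over $Y$ and has dimension at least $2n-2>n$.
So it contains a complete curve.
The bundle $L$ is ample on this curve, so $\tau$ has a zero on it.
Then $D^1$ meets the diagonal, contrary to its definition.
This proves \ref{item_open}.

For \ref{item_relation}, only transitivity needs a proof.
Let $T$ be the set of triples $(z,z',z'')$ with $(z,z')\in D^0$ and $(z',z'')\in D^0$.
It is finite over $R$, and by \ref{item_open} it is open in $R\times_XR\times_XR$.
Hence each component of $T$ has dimension at least $6n-2(2n+1)=2n-2>n$, and contains a complete curve.
The section $t-t''$ has a zero on this curve, and there $z=z''$.
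So the image of the component under $(z,z'')$ is a connected subset of $D$ meeting the diagonal.
By \ref{item_open} it lies in $D^0$.
\end{proof}

We now glue $R$ along $D^0$, keeping the other sheets of $B$ apart.

\begin{lemma}\label{lem_hypersurface}
There are a reduced separated algebraic space $B'$ and a factorisation
\[
  \xi\colon R\xrightarrow{\ \nu\ }B'\xrightarrow{\ \iota\ }X
\]
with the following properties.
\begin{enumerate}
\item The map $\nu$ is finite, surjective and birational, and its fibres are the equivalence classes of $D^0$.
\item \'Etale locally on $B'$ and $X$, the map $\iota$ is the embedding of a hypersurface.
\item\label{item_degree} The normal bundle $M$ of $\iota$ pulls back to $\cO(\beta)$ on the fibres of $\pi$, with $\beta\ge 2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By a \emph{chart} we mean an \'etale map $U\to X$ from an affine variety, together with an open subset $R_U\subset R\times_XU$, finite over $U$, whose non-empty fibres are equivalence classes.

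Every class occurs in a chart.
Indeed, $\xi$ is separated and quasi-finite.
So the image of the class has an \'etale neighbourhood $(U,u)$ with an open subset $R_U$, finite over $U$, whose fibre over $u$ is the given class \cite[18.12.1]{EGA}.
The points of $U$ whose fibre contains two inequivalent points form a closed set, because $D\setminus D^0$ is closed.
The points whose fibre is not a union of classes form a closed set too, because $D^0$ is finite over $R$.
Neither set contains $u$, and we remove both.

The image $B_U\subset U$ of $R_U$ is a hypersurface, which we take reduced.
For two charts, $R_{U_1}\times_RR_{U_2}$ is open and closed in $R_{U_1}\times_XU_2$, and it is a union of fibres over $U_1\times_XU_2$.
Its image is therefore open and closed in $B_{U_1}\times_XU_2$, and likewise in $U_1\times_XB_{U_2}$.
Choose finitely many charts covering $R$.
These images form an \'etale equivalence relation on the disjoint union of the $B_U$, and we let $B'$ be the quotient.
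The maps $R_U\to B_U\to X$ glue to $\nu$ and $\iota$.
The space $B'$ is separated because $\nu$ is finite and surjective.
A general class is a single point by Proposition~\ref{prop_double}\ref{item_fibrewise}, so $\nu$ is birational.

Let $C$ be the conductor divisor of $\nu$.
By adjunction, $K_R+C=\xi^*K_X+\nu^*M$.
Both $K_R$ and $\xi^*K_X$ restrict to $\cO(-n-1)$ on a fibre of $\pi$, so $\beta$ is the degree of $C$ on a general fibre.
At a general point of $\Delta$ the map $\xi|_\Delta$ is an immersion, so $\ker d\xi$ is transversal to $\Delta$.
A local generator of the conductor vanishes on $\Delta$, as $\nu$ is not an isomorphism there.
It is also the pullback of a local function on $X$, so its differential vanishes on $\ker d\xi$.
Hence $C\ge 2\Delta$, and $\beta\ge 2$.
\end{proof}

If $B_U=\{h=0\}$, then the schemes $\{h^j=0\}\subset U$ glue in the same way.
We obtain thickenings $B'=B'_1\subset B'_2\subset\cdots$ over $X$, and the ideal of $B'_j$ in $B'_{j+1}$ is $M^{-j}$.

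\subsection{A detour through positive characteristic}

The next proposition says that a curve close to a fibre of $\pi$ meets $B'$ within a single fibre.

\begin{prop}\label{prop_frobenius}
Let $(T,0)$ be a smooth connected pointed curve.
Let $g\colon\PP^1\times T\to X$ be a morphism with $g(\cdot,0)=\xi\circ c$ for some $c\colon\PP^1\to R$.
Suppose that $u_i\colon T\to\PP^1$ and $z_i\colon T\to R$, for $i=1,2$, are morphisms with
\[
  g(u_i(s),s)=\xi(z_i(s))\ \text{ for all } s\in T,\qquad \nu(z_i(0))=\nu(c(u_i(0))).
\]
Then $\pi\circ z_1=\pi\circ z_2$.
\end{prop}

\begin{proof}
Spread all the data out over a finitely generated subring of $\CC$.
After localising it, the following persist in all geometric fibres:
$X$, $Y$ and $T$ are smooth and connected,
$B'$ is reduced, separated and \'etale locally a hypersurface in $X$,
$\nu$ is finite and surjective,
$\pi$ is constant on the fibres of $\nu$,
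and $\beta\ge 2$.
It suffices to prove the equality in the geometric fibres over closed points.
So we work over an algebraically closed field of characteristic $\ell>0$.

The image of $(\nu,\pi)\colon R\to B'\times Y$ is finite and bijective over $B'$.
Hence a power of its Frobenius morphism factors through $B'$ \cite[Prop.~6.6]{Kol97}.
That is, there is a power $e$ of $\ell$ such that $F^e$ descends to $B'$ for every $F\in\cO(Y)$.
This defines a morphism
\[
  B'\to Y'=\operatorname{Spec}\{F^e\mid F\in\cO(Y)\}.
\]
It is proper and $M$ is relatively ample, since both statements hold after the finite surjective cover $\nu$.
So $B'$ is a projective scheme over $Y'$.
It is Cohen--Macaulay of dimension $2n$, the base is smooth, and the fibres have dimension $n$.
Thus the morphism is flat, with Cohen--Macaulay fibres of dimension $n\ge 2$.
Since $Y'$ is affine, Serre duality and Serre vanishing give a number $j_0$ with
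\begin{equation}\label{equ_vanishing}
  H^1(B',M^{-j})=0\quad\text{for all } j\ge j_0 .
\end{equation}

Fix $F\in\cO(Y)$ and a power $e'\ge j_0$ of $\ell$.
Two local lifts of $F^e$ from $B'$ to $B'_{e'}$ differ by a multiple of the local equation $h$.
Their $e'$-th powers therefore agree, and they define a function on $B'_{e'}$.
By \eqref{equ_vanishing} it extends to compatible functions $\tilde F$ on all the $B'_j$, with $\tilde F|_{B'}=F^{ee'}$.

Let $T_j\subset T$ be the subscheme of length $j$ supported at $0$.
Locally, $B'_j$ is defined by $h^j$ in a scheme \'etale over $X$.
So $\nu\circ c$ extends uniquely to a lift $\PP^1\times T_j\to B'_j$ of $g$.
By the same uniqueness, this lift equals $\nu\circ z_i$ on the graph of $u_i$.
The pullback of $\tilde F$ to $\PP^1\times T_j$ comes from $T_j$, so it has the same restriction to the two graphs.
Thus $F(\pi z_1)^{ee'}=F(\pi z_2)^{ee'}$ on every $T_j$, and hence $F(\pi z_1)=F(\pi z_2)$ on $T$.
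\end{proof}

\subsection{The contradiction}\label{sect_end}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Part \ref{item_low} follows from Lemma~\ref{lem_dimension}.
Part \ref{item_sharp} follows from \S\ref{sect_easy_example} and Proposition~\ref{prop_example}.
Suppose that \ref{item_high} fails, and keep the notation above.
Let $c$ be a general line in a general fibre of $\pi$, and let $f_0$ be a parametrisation of $\xi\circ c$.
Let $\cM_0$ be a component of $\cM$ containing the parametrisations of the lines of $\cB$.

\smallskip\noindent\emph{Step 1: lines near $f_0$.}
Pull back the local equations of $B'$ along the compact curve $\nu\circ c$.
For a small Euclidean neighbourhood $\Omega$ of $f_0$ in $\cM_0$, they define a section $h$ of a line bundle on $\PP^1\times\Omega$.
This bundle has degree $\beta$ on the fibres over $\Omega$.

Suppose that all the lines of $\cM_0$ lie in $B$.
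Near a general point of $c$, the hypersurface $B$ is smooth and coincides with the image of $B'$.
So $h=0$, and the lines of $\Omega$ lift to $B'$.
A general one then lifts to $R$, and it lies in a fibre of $\pi$ because $Y$ is affine.
This gives $\dim\cM_0=3n+2$, which is too small.
Therefore $\cM_0$ dominates $X$.

A general $f\in\cM_0$ is thus free.
It meets $B$ transversally, away from the singular locus of $B$ and from the image of the ramification locus of $\xi$.
If moreover $f\in\Omega$, then $h$ has $\beta\ge 2$ distinct zeros on $\PP^1\times\{f\}$.

\smallskip\noindent\emph{Step 2: two intersection points in one fibre.}
Consider the closed subset
\[
  \cJ=\{(f,u_1,z_1,u_2,z_2)\mid [f(u_i)]=\xi(z_i)\text{ for } i=1,2\}\subset\cM_0\times(\PP^1\times R)^2 .
\]
Take a sequence of general $f\in\Omega$ tending to $f_0$.
For each of them, two zeros of $h$ give a point of $\cJ$ with $u_1\ne u_2$.
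As $\nu$ is proper, a subsequence converges to a point over $f_0$ at which $\nu(z_i)=\nu(c(u_i))$.
We may assume that the subsequence lies in one component $\cJ_0$ of $\cJ$.
This component dominates $\cM_0$, because the lines $f$ are general.
Join the limit point to any point of $\cJ_0$ by an irreducible curve, and apply Proposition~\ref{prop_frobenius} to its normalisation.
We obtain
\begin{equation}\label{equ_same_fibre}
  \pi(z_1)=\pi(z_2)\quad\text{on }\cJ_0 .
\end{equation}

\smallskip\noindent\emph{Step 3: the contact structure.}
Take a general point of $\cJ_0$.
By transversality, $u_i$ and $z_i$ are holomorphic functions on a neighbourhood of $f$ in the smooth space $\cM$, and they satisfy \eqref{equ_same_fibre}.
Represent $u_1,u_2$ by a basis of $\CC^2$.
Let $\Lambda\subset T_{f(u_1)}\hat B$ be spanned by the vectors $\partial_{p_i}\hxi$ and $\partial_t\hxi$ over $z_1$.
It is a Lagrangian subspace of $T_{f(u_1)}\hX$.

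Let $w\in\Lambda$.
Since $E_f$ is globally generated, there is $s\in H^0(E_f)$ with $s(u_1)=w$.
We may add to $s$ any section $u\mapsto df_u(Au)$, where $A$ is an endomorphism of $\CC^2$ with $Au_1=0$.
As $f$ is transversal to $\hat B$ at $u_2$, we can arrange in this way that $s(u_2)\in T\hat B$.
Along $s$, the points $u_i$ are then stationary to first order, and $\xi(z_i)$ moves in the direction $s(u_i)$.

By the choice of $w$, the point $\pi(z_1)$ is stationary to first order.
By \eqref{equ_same_fibre}, so is $\pi(z_2)$.
Now \eqref{equ_normal} shows that the linear form $\lambda(s)$ vanishes at $u_1$ and at $u_2$.
Hence $\lambda(s)=0$, and Lemma~\ref{lem_basic}\ref{item_cartan} gives $\omega(w,\operatorname{im}df_{u_1})=0$.
This holds for every $w\in\Lambda$, so
\[
  \operatorname{im}df_{u_1}\subset\Lambda^\perp=\Lambda\subset T\hat B .
\]
This contradicts the transversality of $f$ and $\hat B$ at $u_1$.
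\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_irreducible}]
We follow the reduction in \cite[\S3]{Keb05}.
A general line of $\cH$ is free, so $\dim\cH=3n-1$, and $\phi$ is smooth at the points of free lines.
A general fibre of $\phi$ is smooth. If it is reducible, then it is disconnected, and the Stein factorisation $W\to X^0$ has degree at least $2$.

The space $W$ is normal and irreducible, and $X^0$ is simply connected.
By purity of the branch locus, $W\to X^0$ ramifies along a prime divisor.
Let $Z\subset\cU$ be a prime divisor dominating it.
The map $\phi$ is not smooth at a general point of $Z$, since a local section of $\phi$ would give one of $W\to X^0$ through a ramification point.
Hence all the lines meeting $Z$ in $\cU$ are non-standard, and $Z$ is the preimage of a divisor $\cB\subset\cH$.
The locus of $\cB$ meets $X^0$, so $\cB$ is locally complete.
As $\dim\cB=3n-2$, this contradicts Theorem~\ref{thm_main}\ref{item_high}.
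\end{proof}

\end{document}
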